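\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qn}{\mathbb{Q}_\nu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Permutations of the form $G(X,X^Q)$]{Determination of permutation rational functions of the form $G(X,X^Q)$}
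\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^k$ and $Q=p^\ell$. For all but boundedly many classes of $\ell$ modulo $k$, we determine the
permutations of $\bP^1(\F_q)$ of the form $G(X,X^Q)$, where $G$ is any rational function of bounded degree.
Up to composition with permutations of bounded degree, they are power maps, R\'edei functions and additive
polynomials. This determines the permutation polynomials $X^rA(X^{q-1})$ over $\F_{q^2}$ in which
$r\equiv u+vQ\pmod{q+1}$ and the terms of $A(X)$ have degrees $i+jQ$ with $0\le i\le u$ and $0\le j\le v$.
Ding and Zieve treated the case $u=v=1$. We allow every characteristic and assume no inequality between $q$
and $Q$. We also show that some classes of $\ell$ have to be excluded.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation polynomial} over $\F_q$ is a polynomial which acts bijectively on $\F_q$. Many of the
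known examples over $\F_{q^2}$ have the shape $X^rA(X^{q-1})$. By work of Zieve \cite{Zlem,ZR}, these are
governed by rational functions which permute $\bP^1(\F_q)$.

Throughout, $q:=p^k$ and $Q:=p^\ell$, where $p$ is prime and $k,\ell\ge1$. Ding and Zieve \cite{DZ} classified
the permutation polynomials $X^rA(X^{q-1})$ with $A(X)=aX^{Q+1}+bX^Q+cX+d$ and $r\equiv Q+1\pmod{q+1}$. The
associated rational functions are $G(X,X^Q)$ where $G$ has degree at most one in each variable, and the
permutations of this kind were also classified by G\"olo\u{g}lu \cite{Go}. In this paper we allow $G$ to have
any degree. Two definitions are needed. Fix a degree-one $\rho(X)\in\F_{q^2}(X)$ which maps $\bP^1(\F_q)$ onto
the group $\mu_{q+1}$ of $(q+1)$-th roots of unity.

\begin{defn}\label{standard}
A function $h(X)\in\F_q(X)$ is \emph{standard of type $(u,v)$} if $h=\phi\circ h_0\circ\gamma$, where
$\phi,\gamma\in\F_q(X)$ permute $\bP^1(\F_q)$ and, with $m:=\deg(\phi)\deg(\gamma)$, one of the following holds:
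\begin{enumerate}
\item $h_0=X^{i+jQ}$, where $m\abs i\le u$, $m\abs j\le v$ and $\gcd(i+jQ,q-1)=1$;
\item $h_0=\rho^{-1}\circ X^{i+jQ}\circ\rho$, where $m\abs i\le u$, $m\abs j\le v$ and $\gcd(i+jQ,q+1)=1$;
\item $h_0=L_0(X)+L_1(X^Q)$ has no roots in $\F_q^*$, where $L_0,L_1\in\F_q[X]$ are nonzero additive polynomials
with $m\deg(L_0)\le u$ and $m\deg(L_1)\le v$.
\end{enumerate}
\end{defn}

\begin{defn}\label{resonant}
We call $Q$ \emph{$N$-resonant} if $b\ell\equiv a\pmod k$ for some integers $a,b$ with $1\le b\le4$ and
$p^{\abs a}\le N$.
\end{defn}

Resonance excludes at most $10(1+2\log_pN)$ classes of $\ell$ modulo $k$, however large $k$ is. If $p>N$, it
just says that the automorphism $x\mapsto x^Q$ of $\F_q$ has order at most $4$.

\begin{thm}\label{poly}
For each $D$ there is an $N$ such that the following holds whenever $0\le u,v\le D$ and $Q$ is not $N$-resonant.
Let $r$ be a positive integer with $r\equiv u+vQ\pmod{q+1}$. For $a_{ij}\in\F_{q^2}$ not all zero, put
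\[
A(X):=\sum_{i=0}^u\sum_{j=0}^va_{ij}X^{i+jQ},\qquad
B(X):=\sum_{i=0}^u\sum_{j=0}^va_{ij}^qX^{u-i+(v-j)Q}.
\]
Then $X^rA(X^{q-1})$ permutes\/ $\F_{q^2}$ if and only if $\gcd(r,q-1)=1$, the polynomial $A(X)$ has no roots in
$\mu_{q+1}$, and $\rho^{-1}\circ(B/A)\circ\rho$ is standard of type $(u,v)$.
\end{thm}

We deduce this from the following classification, which is our main result.

\begin{thm}\label{main}
For each $D$ there is an $N$ such that the following holds whenever $0\le u,v\le D$ and $Q$ is not $N$-resonant.
Let $G\in\F_q(X,Y)$ have degree at most $u$ in $X$ and at most $v$ in $Y$. Then $G(X,X^Q)$ permutes\/
$\bP^1(\F_q)$ if and only if it is standard of type $(u,v)$.
\end{thm}

The factors $\phi$ and $\gamma$ cannot be avoided, since $G$ might not involve $Y$. If $G$ does involve $Y$
then $m\le v$. For $v=1$ these factors then have degree one, whatever $u$ is, and for $v\le4$ they are listed in
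\cite{DZ1}.

Theorem~\ref{main} also says something new about the quadrinomials of \cite{DZ}. Within a wide class of
exponents, the congruence on $r$ which is assumed there is forced.

\begin{cor}\label{quad}
For each $D$ there is an $N$ such that the following holds whenever $Q$ is not $N$-resonant. Let
$A(X):=aX^{Q+1}+bX^Q+cX+d\in\F_{q^2}[X]$ have at least three terms. Assume that $ad\ne bc$, and that
$d^qX^{Q+1}+c^qX^Q+b^qX+a^q$ is not a constant times $A(X)$. Suppose $wr\equiv u+vQ\pmod{q+1}$, where
$\abs u,\abs v\le D$, $1\le w\le D$ and $\gcd(w,q+1)=1$. If $X^rA(X^{q-1})$ permutes\/ $\F_{q^2}$ then
$r\equiv Q+1\pmod{q+1}$.
\end{cor}

For $u=v=1$, the theorem of Ding and Zieve has no hypothesis on $Q$, and we do not reprove its resonant cases.
Already for $u=v=2$ a hypothesis is necessary: Proposition~\ref{sharp} gives nonstandard permutations for each
of $b=1,2,3$ in Definition~\ref{resonant}. We do not know whether the value $b=4$ can be omitted, and we have
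not made $N$ explicit.

Several special families of higher degree have been studied. For instance, Hou--Sze \cite{HS} and Bartoli--Hou
\cite{BH} examined $X+1/(X^p-X+\delta)$, and Ding \cite{Ding} obtained permutation pentanomials from power maps.
King and Toma\v{s}i\'c \cite{KT} gave an exceptionality criterion which applies to $G(X,X^Q)$ when $\ell$ and
$k$ satisfy a fixed linear relation. Hils, Hrushovski, Ye and Zou \cite{HHYZ} counted solutions of equations in
$x$ and $x^Q$ when $q$ exceeds a large power of $Q$. In our setting there may be no such relation, and $Q$ may
be close to $\sqrt q$, so that Weil's bound says nothing about the curve $G(X,X^Q)=G(Y,Y^Q)$.

We regard $G(x,x')=G(y,y')$ as a correspondence between the pairs $(x,y)$ and $(x',y')$, and seek a point on it
with $x'=x^Q$, $y'=y^Q$ and $x\ne y$. There are three steps.
\begin{enumerate}
\item Show that a nondegenerate correspondence has many such points, unless a certain finite cover is branched
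along the diagonal.
\item Show that degeneracy and this branching can occur only when $G$ comes from a one-dimensional algebraic group.
\item Treat such $G$ by means of a second correspondence, whose degenerate cases are the standard functions.
\end{enumerate}
The dichotomy in step 2 is in the spirit of the theorem of Elekes and R\'onyai \cite{ER}. The use of this
correspondence and of its mixing properties was suggested by Tao's work on expanding polynomials \cite{Tao}.
Step 1 uses a root of the Frobenius endomorphism, as in the construction of the Suzuki and Ree groups.

Section~\ref{sec:prelim} contains background material. Step 1 occupies sections~\ref{sec:corr} and
\ref{sec:count}, and steps 2 and 3 occupy sections~\ref{sec:geom} and \ref{sec:group}. We prove the two theorems
in section~\ref{sec:main}. The last section proves Corollary~\ref{quad} and gives the resonant examples.

\section{Preliminaries}\label{sec:prelim}

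Our notation is as follows:
\begin{itemize}
\item $\K$ is an algebraic closure of $\F_q$;
\item for $n\in\Z$, a superscript $[n]$ means that all coordinates of a point, or all coefficients of a function
or variety, are raised to the power $p^n$, and we use the same notation for the transported sheaves;
\item $\oplus$ and $\ominus$ are the operations in a commutative algebraic group;
\item $\nu$ is a prime different from $p$, and complexes are bounded constructible complexes of $\nu$-adic sheaves.
\end{itemize}

\subsection{Boundedness}
A variety over $\F_q$ has \emph{complexity at most $D$} if it is the difference of two closed subsets of $\bA^D$,
each defined over $\F_q$ by at most $D$ polynomials of degree at most $D$. The complexity of a morphism is that
of its graph. A quantity or variety is \emph{bounded} if it, or its complexity, is bounded in terms of $D$ alone.
We use the standard fact that components, fibre products, images, \'etale loci and normalizations formed from
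bounded data are bounded.

\subsection{Nonresonance}
If $Q$ is not $N$-resonant then $Q>N$. Moreover, if $\ell'\equiv\ell\pmod k$ and $\abs{\ell'}\le k/2$, then
\begin{equation}\label{size}
N<p^{\abs{\ell'}}\le\sqrt q.
\end{equation}

\begin{lemma}\label{lattice}
Let $M\ge9$ be an integer, and suppose $Q$ is not $e^{M^2}$-resonant. Then there are coprime integers $b,c$ such that
\[
5\le b\le\min\Bigl(k,\frac{\log q}M\Bigr)\quad\text{and}\quad\abs{b\ell-ck}\le\frac kM.
\]
\end{lemma}

\begin{proof}
Let $b_0\ge1$ be minimal such that some $a_0:=b_0\ell-c_0k$ satisfies $\abs{a_0}\le k/M$. Then $\gcd(b_0,c_0)=1$
and $b_0\le k$, and Dirichlet's theorem gives $b_0\le M$. Since $\log q>M^2$, we are done if $b_0\ge5$.

Otherwise $\abs{a_0}\log p>M^2$. Let $s$ be the sign of $a_0$, and choose $b,c$ with $b_0c-bc_0=s$ and
$k/\abs{a_0}-b_0<b\le k/\abs{a_0}$. Then $b>M-4$, $b\le k$ and $b<(\log q)/M^2$. Finally,
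$b_0(b\ell-ck)=s(b\abs{a_0}-k)$, so that $\abs{b\ell-ck}<\abs{a_0}$.
\end{proof}

\subsection{Cohomology}
We need three known results. They are \cite[Thm.~3.3.1]{De}, \cite[Thm.~12]{Ka}, and a special case of
\cite[Cor.~1.2.6 and Thm.~2.1.3]{Va}, respectively.

\begin{lemma}\label{deligne}
If $f$ is a morphism of varieties over $\F_q$ and $\cL$ is a mixed sheaf of weights at most $w$, then $R^if_!\cL$
is mixed of weights at most $w+i$.
\end{lemma}

\begin{lemma}\label{katz}
If $Z\subseteq\bA^n_\K$ is defined by $s$ equations of degree at most $\delta$, then
$\sum_i\dim H^i_c(Z,\Qn)\le3(\delta+2)^{n+s}$.
\end{lemma}

\begin{lemma}\label{lefschetz}
Let $\Psi$ be an endomorphism with zero differential of a smooth projective variety over $\K$. Let $M$ be a
complex, equipped with a morphism $\Psi^*M\to M$. The alternating trace of the induced map on $H^*(M)$ is the sum
of the alternating traces on the stalks at the fixed points of $\Psi$.
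\end{lemma}

\section{Correspondences}\label{sec:corr}

In this section we describe the covers of a correspondence which come from both of its sides.

A \emph{correspondence} consists of smooth morphisms $\pi\colon C\to V$ and $\pi'\colon C\to V'$ of smooth
geometrically irreducible varieties over $\F_q$, where $\dim V=\dim V'=d\in\{1,2\}$ and $\dim C=d+1$. A prime
divisor of $C_\K$ is \emph{degenerate} if it dominates neither $V$ nor $V'$. We call $C$ \emph{nondegenerate} if
it has no degenerate divisors and $C\to V\times V'$ is quasi-finite.

Write $F,F_1,F_2$ for the function fields of $C,V,V'$ over $\K$. Let $F_i^s\subseteq F^s$ be separable closures,
and let $\Pi,\Pi_1,\Pi_2$ be the absolute Galois groups. We call $C$ \emph{primitive} if $\Pi\to\Pi_1\times\Pi_2$
is surjective. Equivalently, $W\times_VC\times_{V'}W'$ is irreducible for all irreducible $W,W'$ which are \'etale
over $V_\K,V'_\K$. Nondegeneracy and primitivity persist over every algebraically closed extension of $\K$, since
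a counterexample could be spread out and specialized to $\K$.

The \emph{common cover} of $C$ is the Galois extension
\[
F^\sharp:=FF_1^s\cap FF_2^s
\]
of $F$. Let $V_1$ be the \'etale locus of the normalization of $V_\K$ in $F\cap F_1^s$. Since $\pi$ has \'etale
local sections through every point, it factors through a smooth map $\pi_1\colon C_\K\to V_1$. The generic fibre
of $\pi_1$ is geometrically irreducible. Define $\pi_1'\colon C_\K\to V_1'$ in the same way.

\begin{lemma}\label{cover}
Suppose $C$ has a nondegenerate dense open subset $C^\circ$.
\begin{enumerate}
\item The extension $F^\sharp/F$ is finite. Its branch locus $R\subset C_\K$ is the $\pi_1$-preimage of a (possibly
empty) divisor, and also the $\pi_1'$-preimage of one. In particular, every component of $R$ is a degenerate divisor.
\item Let $z_0\in C(\F_q)\setminus R$. There is a primitive correspondence $\widetilde C$ between varieties $U$
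and $U'$ over $\F_q$, with compatible \'etale maps to $C$, $V$ and $V'$, such that $z_0$ lifts to
$\widetilde C(\F_q)$. These data are bounded if the correspondences $C$ and $C^\circ$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L/F$ be a finite Galois subextension of $F^\sharp$, and put $L_i:=L\cap F_i^s$. By Galois theory, $L=FL_i$.
Normalization commutes with smooth base change, so the normalization of $C_\K$ in $L$ is pulled back from $V_1$,
and also from $V_1'$. Together with purity of the branch locus, this proves the assertions about $R$ with $L$ in
place of $F^\sharp$. In particular, the normalization $C_L$ of $C^\circ_\K$ in $L$ is \'etale over $C^\circ_\K$.

Let $U_L,U'_L$ be the \'etale loci of the normalizations of $V_\K,V'_\K$ in $L_1,L_2$. Then $C_L$ is a connected
component of $C^\circ\times_VU_L$, and of $C^\circ\times_{V'}U'_L$. Hence every connected component of a fibre of
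$\pi$ or $\pi'$ in $C^\circ$ lifts to $C_L$.

We now find an irreducible $Y\to C^\circ_\K$ of dimension $d$, independent of $L$, which lifts to $C_L$ and
dominates $V'$. If $d=1$, take a component of a fibre of $\pi$. If $d=2$, let $Y_1$ be a component of a fibre of
$\pi'$, and let $Y$ be the component of $Y_1\times_VC^\circ$ which contains the diagonal copy of $Y_1$. A lift of
$Y_1$ gives a map $Y\to Y_1\to U_L$. With the second projection this gives $Y\to C^\circ\times_VU_L$, which lands
in $C_L$ by connectedness. The image of $Y$ in $C^\circ$ is dense in a divisor which does not dominate $V$, and so
dominates $V'$.

Thus $L_2$ embeds over $F_2$ in the finite extension $\K(Y)$. This bounds $[L:F]$ and proves (1).

For (2), take $L=F^\sharp$. This field is Galois over $\F_q(C)$, so the corresponding subgroup of the geometric
fundamental group of $C\setminus R$ is normal in the arithmetic one. Its product with the section defined by
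$z_0$ gives a geometrically irreducible \'etale cover $\widetilde C\to C\setminus R$ over $\F_q$, having a
rational point above $z_0$. Let $U$ be the \'etale locus of the normalization of $V$ in the algebraic closure of
$\F_q(V)$ in $\F_q(\widetilde C)$, and define $U'$ likewise. These are models of $U_L$ and $U'_L$.

The absolute Galois group of $F^\sharp$ is the product of the kernels of $\Pi\to\Pi_1$ and $\Pi\to\Pi_2$. Its
image in $\Pi_1\times\Pi_2$ is therefore the product of its two projections, so $\widetilde C$ is primitive
between $U$ and $U'$.

Finally, choose the fibre used above to pass through a point of bounded degree. Then $Y$ and its lift are defined
over an extension $\F$ of $\F_q$ of bounded degree, so $\F_q(U')$ is a separable subextension of
$\F(Y)/\F_q(V')$. It is thus generated by the coefficients of a factor of the minimal polynomial of a primitive
element for the maximal separable subextension. Hence $U'$ is bounded. So is $U$, by symmetry, and so is the
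component $\widetilde C$ of $(C\setminus R)\times_VU$.
\end{proof}

\section{Twisted points}\label{sec:count}

In this section $V'=V^{[\ell]}$. If $Y$ is a variety over $V\times V'$, a \emph{twisted point} of $Y$ is an element
of $Y(\F_q)$ whose image has the form $(x,x^{[\ell]})$. We write $n(Y)$ for the number of twisted points. Our goal
is the following result.

\begin{thm}\label{points}
For each $D$ there is an $N$ such that the following holds whenever $Q$ is not $N$-resonant. Let $C$ be a
correspondence between $V$ and $V^{[\ell]}$ with a nondegenerate dense open subset $C^\circ$, all data having
complexity at most $D$. If $C$ has a twisted point outside the branch locus $R$ of its common cover, then
$n(C^\circ)\ge q/N$.
\end{thm}

Until the proof of this theorem, let $U\to V$ and $U'\to V'$ be \'etale, and let $C$ be a primitive nondegenerate
correspondence between $U$ and $U'$. Write $f\colon C\to V\times V'$ and $\hat f\colon U\times U'\to V\times V'$
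for the natural maps. The Gysin map of $C\to U\times U'$ gives a morphism
\[
K:=Rf_!\Qn(1)[2]\longrightarrow J:=R\hat f_!\Qn(d)[2d].
\]
Complete it to a distinguished triangle $E\to K\to J$. For a variety $T$ and a complex $M$ on $V'\times T$, define
$E*M:=R\pr_{13!}(\pr_{12}^*E\otimes\pr_{23}^*M)$ on $V\times T$, and define $K*M$ and $J*M$ likewise.

Given a mixed complex $M$, choose a stratification into connected smooth strata on which its cohomology sheaves
are successive extensions of pure lisse sheaves. Let $\omega(M)$ be the maximum of $w+\dim S$, taken over all
strata $S$ and all weights $w$ of these sheaves on $S$. This does not depend on the stratification. It is
unchanged by shifts, by extension of the ground field, and by finite universal homeomorphisms. In a distinguished
triangle, the value of $\omega$ on one term is at most its maximum on the other two.

\begin{lemma}\label{drop}
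For every $T$ and every mixed complex $M$ on $V'\times T$, we have $\omega(E*M)\le\omega(M)-1$.
\end{lemma}

\begin{proof}
By d\'evissage, we may assume that $M$ is a lisse sheaf $\cL$, pure of weight $w$, on a smooth geometrically
irreducible locally closed $Z\subseteq V'\times T$, extended by zero. Thus $\omega(M)=w+\dim Z$. Let $T_0$ be the
closure of the image of $Z$ in $T$, and let $\Omega$ be an algebraic closure of $\K(T_0)$.

We treat $K$ and $J$ together. Let $Y$ be the preimage of $Z$ in $C\times T$ or in $U\times U'\times T$, and put
$r:=1$ or $r:=d$, respectively. Then $Y\to Z$ is smooth of relative dimension $r$. The stalk of $K*M$ or $J*M$ at
$z\in V\times T$ has cohomology $H^i_c(Y_z,\cL)(r)$ in degree $i-2r$. Let $S\subseteq V\times T$ be a stratum over
which the fibres $Y_z$ have dimension $e$. Then $e\le r$, $i\le2e$ and $\dim S+e\le\dim Z+r$. By
Lemma~\ref{deligne}, the contribution of $H^i_c$ on $S$ to $\omega$ is at most
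\[
w+i-2r+\dim S\le\omega(M)+(i-2e)+(e-r).
\]
So this contribution is at most $\omega(M)-1$ unless $i=2e=2r$ and $\dim S=\dim Z$.

In that case some component of $Y$ has dense image in both $Z$ and the closure of $S$. Take its geometric generic
fibre over $T_0$, and put $j:=\dim Z-\dim T_0$. We obtain a subvariety of $C_\Omega$ or $(U\times U')_\Omega$ of
dimension $j+r$, whose images in $V_\Omega$ and $V'_\Omega$ have dimension $j$. This forces $j=d$: for $C$ by
nondegeneracy, and for $U\times U'$ because $j+d\le2j$. Hence $Z$ is dense in $V'\times T_0$, and $S$ is dense in
$V\times T_0$.

By the long exact sequence, it remains to show that in this situation
$\mathcal H^0(K*M)\to\mathcal H^0(J*M)$ is an isomorphism at a geometric generic point $\eta$ of $V\times T_0$.
The Poincar\'e dual of this map is a direct sum over the points $\xi$ of $U_\Omega$ above $\eta$. The summand for
$\xi$ restricts sections of $\cL^\vee$ from a dense open subset of $\{\xi\}\times U'$ to a dense open subset of
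the fibre $C_\xi$. By primitivity over $\Omega$, the curve $C_\xi$ is connected, and the absolute Galois group of
its function field maps onto that of $\Omega(U')$. So both spaces of sections are the invariants of the latter
group in the generic stalk of $\cL^\vee$, and the restriction is an isomorphism.
\end{proof}

\begin{prop}\label{estimate}
Suppose that the above data are bounded. Let $b,c$ be coprime integers with $1\le b\le k$, and put $a:=b\ell-ck$.
Then, for some bounded $N_0$,
\[
\bigl|n(C)-q^{1-d}\,n(U\times U')\bigr|\le N_0^{\,b+\abs a\log p}\,q^{\frac12+\frac db}.
\]
\end{prop}

\begin{proof}
Put $n_i:=\lfloor ik/b\rfloor$ and $a_i:=n_i+\ell-n_{i+c}$. Then $n_{i+1}>n_i$, $n_{i+b}=n_i+k$ and $a_{i+b}=a_i$.
Each $a_i$ is $\lfloor a/b\rfloor$ or $\lceil a/b\rceil$, and their sum over a period is $a$. Hence the sum of the
$\abs{a_i}$ over a period is $\abs a$. Define
\[
\mathbf W:=\prod_{i\in\Z/b}(V\times V')^{[n_i]},
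\]
and let $\mathbf E$ be the external tensor product of the $E^{[n_i]}$. Let $\mathbf Z\subseteq\mathbf W$ be the
closed set of all $(x_i,x_i')_i$ such that $x_i'=x_{i+c}^{[a_i]}$ for each $i$. Let $\Psi$ be the endomorphism of
$\mathbf W$ which maps the $i$-th factor to the $(i+1)$-th by $z\mapsto z^{[n_{i+1}-n_i]}$.

Then $\Psi^b$ is the $q$-th power Frobenius map, and $\Psi^{-1}(\mathbf Z)=\mathbf Z$. The fixed points of $\Psi$
are the tuples $(x^{[n_i]},x'^{[n_i]})_i$ with $(x,x')\in(V\times V')(\F_q)$. Such a tuple lies in $\mathbf Z$
exactly when $x'=x^{[\ell]}$.

The canonical Frobenius isomorphisms on the factors, together with the symmetry of the tensor product, give an
isomorphism $\Psi^*\mathbf E\to\mathbf E$ whose $b$-th iterate is the Frobenius correspondence. If a map permutes
graded tensor factors cyclically, with the Koszul sign rule, then its alternating trace is that of the composite
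around the cycle. So the alternating trace at the above fixed point is that of Frobenius on $E_{(x,x')}$. Now
$\Psi$ extends to a bijective endomorphism, with zero differential, of a product of projective spaces. Applying
Lemma~\ref{lefschetz} to the extension by zero of $\mathbf E|_{\mathbf Z}$ gives
\begin{equation}\label{trace}
q^{-1}n(C)-q^{-d}\,n(U\times U')=\sum_i(-1)^i\operatorname{Tr}\bigl(\Psi\mid H^i_c(\mathbf Z_\K,\mathbf E)\bigr).
\end{equation}

Next we bound the eigenvalues. Since $\gcd(b,c)=1$, the equations of $\mathbf Z$ join the factors in the single
cycle $0,c,2c,\dots,bc$. Let $M_b$ be the constant sheaf on the diagonal of $V\times V$. For $j=b-1,\dots,0$ define
\[
M_j:=E^{[n_{jc}]}*M_{j+1}\quad\text{on }V^{[n_{jc}]}\times V,
\]
where $M_{j+1}$ is first transported to $V'^{[n_{jc}]}\times V$ by the Frobenius power $[a_{jc}]$ in the first
variable. By base change and the projection formula, $H^*_c(\mathbf Z_\K,\mathbf E)$ is the compactly supported
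cohomology of $M_0$ on the diagonal. We have $\omega(M_b)=d$, and Lemma~\ref{drop} applies to every conjugate of
$E$. Hence $\omega(M_0)\le d-b$. By Lemma~\ref{deligne}, the Frobenius weights on
$H^*_c(\mathbf Z_\K,\mathbf E)$ are at most $2d-b$. The eigenvalues of $\Psi$ therefore have absolute value at
most $q^{d/b-1/2}$.

It remains to bound the number of eigenvalues. The complex $\mathbf E$ is a successive extension of shifts of
$2^b$ products, in which each factor is a conjugate of $K$ or $J$. Up to shift and twist, the cohomology of such a
product on $\mathbf Z$ is the cohomology with constant coefficients of the preimage of $\mathbf Z$ in a product of
$b$ bounded varieties. Cut each of these varieties into boundedly many bounded affine pieces. By repeated
squaring, the condition $x_i'=x_{i+c}^{[a_i]}$ can be expressed using $O(1+\abs{a_i}\log p)$ auxiliary variables
and quadratic equations. So each product of pieces gives a closed set with $O(b+\abs a\log p)$ variables and
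equations, all of bounded degree. By Lemma~\ref{katz}, the total dimension of $H_c^*(\mathbf Z_\K,\mathbf E)$ is
at most $N_0^{\,b+\abs a\log p}$. Now multiply \eqref{trace} by $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}]
Apply Lemma~\ref{cover} to the given twisted point $z_0$, and let $\widetilde C^\circ$ be the preimage of
$C^\circ$ in $\widetilde C$. It is primitive and nondegenerate between $U$ and $U'$. The number $n(U\times U')$
counts the rational points of $U^{[\ell]}\times_{V'}U'$. This variety is bounded and smooth of dimension $d$, and
the lift of $z_0$ gives it a rational point. The component through this point is geometrically irreducible. By
\eqref{size} and the Lang--Weil estimate \cite{LW}, we get $n(U\times U')\ge q^d/2$ when $N$ is large.

Choose $b,c$ by Lemma~\ref{lattice}, with a bounded $M\ge40\log N_0$. Since $d\le2$ and $b\ge5$, the error term
in Proposition~\ref{estimate} is at most $q^{1/20}q^{9/10}$. Hence $n(\widetilde C^\circ)\ge q/3$ when $N$ is
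large. The result follows because $\widetilde C\to C$ has bounded degree.
\end{proof}

\section{Geometric properties of $G(X,Y)$}\label{sec:geom}

We call a nonconstant $G\in\K(X,Y)$ \emph{noncomposite} if $\K(G)$ is algebraically closed in $\K(X,Y)$. Its
generic fibre is then geometrically integral. By the generalized L\"uroth theorem, each nonconstant element of
$\F_q(X,Y)$ equals $\phi(G)$ with $\phi$ and $G$ defined over $\F_q$ and $G$ noncomposite.

In this section $G\in\F_q(X,Y)$ is noncomposite and both of its partial derivatives are nonzero. Write $G$ in
lowest terms in $\F_q(X)(Y)$, with monic denominator. Its coefficients generate a field $\F_q(\alpha(X))$.
Repeating this in the other variable yields
\[
G=G_0(\alpha(X),\beta(Y)),
\]
where $\alpha,\beta\in\F_q(X)$ are separable and $G_0\in\F_q(X,Y)$ is \emph{reduced}. This means that the maps
$x\mapsto G_0(x,Y)$ and $y\mapsto G_0(X,y)$ are injective outside finite subsets of $\K$. Note that $G_0$ is again
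noncomposite with nonzero partial derivatives. We say that $G$ has \emph{group type} if $G_0$ has degree one in
each variable. The next lemma explains the name.

\begin{lemma}\label{bilinear}
Let $\F$ be $\F_q$ or $\K$, and let $G_0\in\F(X,Y)$ have degree one in each variable. Then
$G_0=\mu_1(X)\ominus\mu_2(Y)$ for some degree-one $\mu_1,\mu_2\in\F(X)$, where the operation is that of an
algebraic group $H$ over $\F$ which is open in $\bP^1$. Over $\K$, the group $H$ is $\Ga$ or $\Gm$.
\end{lemma}

\begin{proof}
The equations $G_0(x,y)=t$ form a pencil of bilinear forms whose generic member is nonsingular. For $t$ in an
open set $H$ which omits one or two points of $\bP^1$, the equation reads $x=\tau_t(y)$, where $\tau_t\in\PGL_2$
depends linearly on $t$. Pick $t_0\in H(\F)$. Then $t\mapsto\tau_t\tau_{t_0}^{-1}$ identifies $H$ with the group of
units modulo scalars of $\F[M]$, for a nonscalar $2\times2$ matrix $M$. This group acts simply transitively on
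the complement of its fixed points. Pick an $\F$-point $x_0$ in that complement, and write $x=\xi(x_0)$ and
$\tau_{t_0}(y)=\eta(x_0)$ with $\xi,\eta\in H$. The equation becomes $t=\xi\ominus\eta$.
\end{proof}

Let $S\subseteq\bA^2$ be the open set on which $G$ is regular and neither partial derivative vanishes. Put
\[
C_G:=\{(x,x',y,y')\in S\times S: G(x,x')=G(y,y')\},
\]
with maps $\pi:=(x,y)$ and $\pi':=(x',y')$ to $\bA^2$. These maps are smooth, as is the common value
$t\colon C_G\to\bA^1$. Since $G$ is noncomposite, $C_G$ is geometrically irreducible, so it is a correspondence.
It contains the degenerate divisor $\Delta$ defined by $(x,x')=(y,y')$.

Any degenerate divisor is dense in $Z\times Z'$ for some irreducible plane curves $Z,Z'$. None of $x,x',y,y'$ is
constant on it. For instance, if $x$ were constant then $G(y,y')$ would not depend on $y$, contrary to the
definition of $S$.

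\begin{lemma}\label{finite}
If $G$ does not have group type then $C_G$ has only finitely many degenerate divisors. Their union is bounded if
the degree of $G$ is.
\end{lemma}

\begin{proof}
Suppose there are infinitely many. Applying $\alpha$ and $\beta$, we may assume that $G=G_0$. Let $Z\times Z'$ be
one of them. For general $(x,y)\in Z$, each of $G(x,Y)$ and $G(y,Y)$ determines the other by means of $Z'$. As
$G$ is reduced, both projections of $Z$ are generically injective. Along $Z$ we have
$G_X(x,x')\,dx=G_X(y,y')\,dy$ with nonzero coefficients, so both projections are separable. Thus $Z$ is the graph
of an element of $\PGL_2(\K)$, and likewise so is $Z'$.

Hence the stabilizer of $G$ in $\PGL_2\times\PGL_2$ is an infinite closed subgroup. It contains a connected
one-dimensional subgroup, whose two projections are injective because $G$ is reduced. In suitable coordinates
this is a subgroup of $\Gm^2$ or $\Ga^2$ acting by translation. Its field of invariants is generated by some
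$X^iY^j$, or by some $L_0(X)+L_1(Y)$ with $L_0,L_1$ additive. Since $G$ is noncomposite, it is a degree-one
function of this generator. Since $G$ is reduced with nonzero partial derivatives, the generator has degree one
in each variable. So $G$ has group type, a contradiction.

The curves $Z,Z'$ are closures of components of fibres, so they have bounded degree. The degenerate divisors are
therefore parametrized by a bounded constructible set. Being finite, this set has bounded size.
\end{proof}

\begin{prop}\label{unram}
If $G$ does not have group type then the common cover of $C_G$ is not branched along $\Delta$.
\end{prop}

\begin{proof}
We work over $\K$. Lemma~\ref{cover} applies by Lemma~\ref{finite}. Suppose that $\Delta\subseteq R$, and let
$\xi$ be the generic point of $\pi_1(\Delta)$. Then $\pi_1^{-1}(\xi)\subseteq R$. So each component of this fibre
is dense in some $Z\times Z'$, where $Z$ is the diagonal. On $Z'$ we have $G(X,x')=G(X,y')$. It follows that
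\begin{equation}\label{fibre}
\beta(x')=\beta(y')\quad\text{on }\pi_1^{-1}(\xi).
\end{equation}

Let $C'$ be the variety of triples $(z,s,s')$, where $z\in V_1$ lies above $(x,y)$ and
$G_0(\alpha(x),s)=G_0(\alpha(y),s')$. Call this common value $t$. We have maps $C_G\to C'\to V_1\times\bA^1$,
given by $(\pi_1,\beta(x'),\beta(y'))$ and by $(z,t)$. At the generic point of $\xi\times\bA^1$, both $(x,t)$ and
$(y,t)$ are generic in $\bA^2$. Hence $C_G$ and $C'$ are finite \'etale over a neighbourhood of this point, and so
is the image $C''$ of $C_G$ in $C'$. By \eqref{fibre}, the degree of $C''$ is at most $e:=\deg_Y(G_0)$.

Thus $t$ has degree at most $e$ on the geometric generic fibre of $C''\to V_1$, which is an irreducible curve.
But $t$ is a function of degree $e$ of each of $s$ and $s'$. So $s$ and $s'$ have degree one on this curve. In
other words, for generic $(x,y)$ there is a degree-one $\mu$ with $G_0(x,Y)=G_0(y,\mu(Y))$. Specializing $y$ to a
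general constant, and using the symmetry between $\pi$ and $\pi'$, we obtain
\[
G_0(x,x')=\phi(\mu_x(x'))=\phi'(\mu'_{x'}(x)).
\]
Here $x,x'$ are independent variables, $\phi,\phi'\in\K(X)$ are separable, and $\mu_x,\mu'_{x'}$ have degree one
with coefficients in $\overline{\K(x)},\overline{\K(x')}$, respectively.

Put $t:=G_0(x,x')$ and $\zeta:=\mu_x(x')$, and let $\Omega$ be the algebraic closure of $\K(t)$, so that
$\zeta\in\Omega$. The field $\K(x,x',\zeta)$ is separable over $\K(x,x')$ and lies in $\overline{\K(x)}(x')$. By
Galois theory it equals $L(x')$ for a finite extension $L/\K(x)$, and $L(x')=L(\zeta)$. Therefore
$\Omega(x,x')=L\Omega$. Likewise $\Omega(x,x')=L'\Omega$ for a finite extension $L'/\K(x')$.

Let $\cX,\cX'$ be the smooth projective curves with function fields $L,L'$. We have shown that the locus over
$\Omega$ of the generic point $(P,P')$ of $\cX\times\cX'$ is the graph of an isomorphism. This isomorphism is not
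defined over $\K$, so the curves have genus at most one. In genus one it is an isomorphism $\tau$ over $\K$
followed by a translation, so that $t$ is a function of $P'\ominus\tau(P)$. In genus zero, $t$ is a function of a
noncomposite function on $\bP^1\times\bP^1$ whose generic fibre is a graph, and Lemma~\ref{bilinear} applies to
that function.

In both cases $t$ is invariant under infinitely many pairs of automorphisms of $\cX$ and $\cX'$. The images of
their graphs give infinitely many degenerate divisors of $C_{G_0}$. This contradicts Lemma~\ref{finite}.
\end{proof}

\begin{cor}\label{nongroup}
Suppose that $G$ has bounded degree and does not have group type. There is a bounded $N$ such that, if $Q$ is not
$N$-resonant, then $G(X,X^Q)$ is not injective on $\F_q$.
\end{cor}

\begin{proof}
Let $C^\circ$ be the complement in $C_G$ of the degenerate divisors, and identify $\Delta$ with $S$. By
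Lemma~\ref{finite} and Proposition~\ref{unram}, there is a nonzero polynomial $P$ of bounded degree such that
$\Delta\setminus R$ contains all points where $P\ne0$. Put $Q':=p^{\abs{\ell'}}$ with $\ell'$ as in \eqref{size}.
The pairs $(x,x^Q)$ with $x\in\F_q$ are the pairs $(x,x^{Q'})$, or else the pairs $(x^{Q'},x)$. By \eqref{size},
both $P(X,X^{Q'})$ and $P(X^{Q'},X)$ are nonzero of degree less than $q$. So $\Delta\setminus R$ has a twisted
point. By Theorem~\ref{points}, so does $C^\circ$. This gives $x\ne y$ in $\F_q$ with $G(x,x^Q)=G(y,y^Q)$.
\end{proof}

\section{Functions of group type}\label{sec:group}

In this section $H$ is a group over $\F_q$ as in Lemma~\ref{bilinear}, and
\[
h(X):=\alpha(X)\ominus\beta(X)^Q,
\]
where $\alpha,\beta\in\F_q(X)$ are separable of bounded degree and $\F_q(\alpha,\beta)=\F_q(X)$. Let
$O\subseteq\bP^1$ be the open set on which $\alpha$ and $\beta$ take values in $H$ and $V:=H^{[-\ell]}$,
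respectively. Let $S\subseteq O$ be the set on which both are \'etale. Then $C:=S\times S$ is a correspondence
between $V$ and $H$, by means of
\[
\pi(x,y):=\beta(x)\ominus\beta(y),\qquad\pi'(x,y):=\alpha(x)\ominus\alpha(y).
\]
Its twisted points are the pairs in $S(\F_q)^2$ with $h(x)=h(y)$.

\begin{lemma}\label{invol}
Suppose that $(\pi,\pi')$ is dominant and that the branch locus $R$ of the common cover is nonempty. Then
$h\circ\tau=h$ for some degree-one $\tau\in\F_q(X)$ other than $X$.
\end{lemma}

\begin{proof}
Work over $\K$, and identify both $V$ and $H$ with $\Ga$ or $\Gm$. Write $\alpha=\iota\circ\alpha_1$, where
$\alpha_1\in\K(X)$ and $\iota\colon H\to H$ is an isogeny of the largest possible degree. Define $\beta_1$
likewise, and put
\[
s:=\alpha_1(x)\ominus\alpha_1(y),\qquad s':=\beta_1(x)\ominus\beta_1(y).
\]

We claim that $s$ is noncomposite. Suppose $s=\phi(w)$. Then $\alpha_1(X)=\phi(w(X,y))\oplus\alpha_1(y)$ for almost
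all $y\in\K$. There are finitely many fields between $\K(\alpha_1)$ and $\K(X)$, so infinitely many of the
$w(X,y)$ generate the same field. Consider the closed subgroup
\[
\{(\mu,c)\in\PGL_2\times H:\phi\circ\mu=\phi\oplus c\}.
\]
Its image in $H$ is therefore infinite, and the kernel is finite. After a change of the coordinate $w$, its
identity component acts on $\bP^1$ as the group of translations of $H$. Thus $\phi(X\oplus z)\ominus\phi(X)$ is
constant for each $z\in H$, so $\phi$ is a translate of an isogeny. Now $\deg(\phi)=1$ by the choice of $\iota$,
which proves the claim. The same applies to $s'$.

By Lemma~\ref{cover}, $R=s^{-1}(T)=s'^{-1}(T')$ for some nonempty finite $T,T'\subset H$. So for almost all $y$,
\[
\alpha_1^{-1}(T\oplus\alpha_1(y))=\beta_1^{-1}(T'\oplus\beta_1(y)).
\]
Let $\Gamma,\Gamma'$ be the finite groups of translations preserving $T,T'$, and let $\lambda,\lambda'\colon H\to H$
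be separable isogenies with these kernels. The above set determines, and is determined by, each of
$\lambda(\alpha_1(y))$ and $\lambda'(\beta_1(y))$. Hence
\[
\lambda'\circ\beta_1=\mu\circ\lambda\circ\alpha_1
\]
for some degree-one $\mu$. If $\mu(H)=H$ then $\mu$ is a translate of a group automorphism, which makes $\pi$ and
$\pi'$ algebraically dependent. So $\mu(H)\ne H$, and there is some $z_0\in H$ with $\mu(z_0)\notin H$.

Suppose $\Gamma'$ is trivial. Then $\alpha_1$ generates $\K(X)$, so we may assume $\alpha_1=X$. Pick $x_0$ with
$\lambda(x_0)=z_0$, and consider the line $x=x_0$ in $\bP^1\times\bP^1$. The function $s$ has degree one on this
line. Since $F^\sharp$ is pulled back from the $s$-line, the line is unramified and inert in $F^\sharp$. On the
other hand, the line is a component of multiplicity one of a fibre of $s'$. Since $F^\sharp$ is also pulled back
from the $s'$-line and is unramified here, the line splits completely. Thus $F^\sharp=F$, contrary to
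$R\ne\emptyset$. Hence $\Gamma'$ is nontrivial, and by symmetry so is $\Gamma$.

The extensions $\K(\alpha_1)$ and $\K(\beta_1)$ of $\K(\lambda\circ\alpha_1)$ are Galois with groups $\Gamma$ and
$\Gamma'$. Over $z_0$ the first is unramified and the second is totally ramified. So their compositum $\K(X)$ has
group $\Gamma\times\Gamma'$, and some point of $\bP^1$ has stabilizer exactly $\Gamma'$. A finite abelian subgroup
of $\PGL_2(\K)$ is cyclic of order prime to $p$, or a $p$-group, or a Klein four-group with $p$ odd. In the first
two cases all nontrivial elements have the same fixed points. Hence $p$ is odd, $H=\Gm$, and
$\Gamma=\Gamma'=\{\pm1\}$.

Write $\alpha=\alpha_1^i$ and $\beta=\beta_1^j$. No nontrivial automorphism of $\bP^1$ fixes both $\alpha$ and
$\beta$, so $i$ and $j$ are odd. Thus there is a unique degree-one $\tau$ with $\alpha\circ\tau=-\alpha$ and
$\beta\circ\tau=-\beta$. The element of order two in each of $H$ and $V$ is rational, so $\tau$ is defined over
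$\F_q$ by uniqueness. It satisfies $h\circ\tau=h$.
\end{proof}

\begin{prop}\label{group}
There is a bounded $N$ such that the following holds if $Q$ is not $N$-resonant and $h$ permutes\/ $\bP^1(\F_q)$.
Up to composition on both sides with degree-one functions over $\F_q$, the function $h$ is one of
\[
X^{i+jQ},\qquad\rho^{-1}\circ X^{i+jQ}\circ\rho,\qquad L_0(X)+L_1(X^Q).
\]
Here $\abs i=\deg(\alpha)$ and $\abs j=\deg(\beta)$, and $L_0,L_1\in\F_q[X]$ are additive of these respective degrees.
\end{prop}

\begin{proof}
Suppose first that $(\pi,\pi')$ is dominant. Its quasi-finite locus $C^\circ$ is bounded and nondegenerate, and
misses the diagonal. A function $\tau$ as in Lemma~\ref{invol} would move some point of $\bP^1(\F_q)$, so
$R=\emptyset$. Every rational point of the diagonal is a twisted point. By Theorem~\ref{points}, $C^\circ$ has a
twisted point, which contradicts the injectivity of $h$.

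So $(\pi,\pi')$ is not dominant. Let $\Sigma$ be the image of $O$ in $H\times V$ under $(\alpha,\beta)$, which is
a closed irreducible curve. The closure of $\Sigma\ominus\Sigma$ is an irreducible curve, so it equals
$\Sigma\ominus z$ for every $z\in\Sigma$. Hence $\Sigma$ is a coset of a connected one-dimensional subgroup. The
map $O\to\Sigma$ is finite and birational, so it is an isomorphism.

If $H$ is additive then we may choose coordinates over $\F_q$ in which $O=H=\Ga$. Then $\alpha$ and $\beta$ are
additive polynomials plus constants, which gives the third form.

Otherwise $O$ and $H$ each omit two points. In any coordinates over $\K$ for which both pairs are $\{0,\infty\}$,
we have $h=cX^{i+jQ}$ with $\abs i=\deg(\alpha)$ and $\abs j=\deg(\beta)$. Since $h$ is defined over $\F_q$ and maps
the first pair bijectively to the second, either both pairs consist of rational points or both are conjugate
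pairs. In the first case we take the coordinates over $\F_q$, and then $c\in\F_q^*$. In the second case we take
each coordinate to be $\rho\circ\mu$ for a degree-one $\mu\in\F_q(X)$. Then $c\in\mu_{q+1}$, so that
$\rho^{-1}\circ cX\circ\rho$ is in $\F_q(X)$. In both cases $c$ can be absorbed.
\end{proof}

\section{Proof of Theorems~\ref{poly} and \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Standard functions are compositions of permutations. Conversely, suppose that $h(X):=G(X,X^Q)$ permutes
$\bP^1(\F_q)$. If $G$ involves only one variable then $h$ is standard with $h_0=X$ or $h_0=X^Q$. Otherwise write
\[
G=\phi\bigl(G_1(X^{p^e},Y^{p^f})\bigr)
\]
over $\F_q$, where $G_1$ is noncomposite with nonzero partial derivatives. Here $p^e,p^f\le D<Q$. So
$Q_1:=Qp^{f-e}$ is a power of $p$ which exceeds $1$, and it is not $(N/D^4)$-resonant. We have
$h=\phi\circ G_1(X,X^{Q_1})\circ X^{p^e}$, and every factor of a permutation of a finite set is a permutation.
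By Corollary~\ref{nongroup}, $G_1$ has group type.

By Lemma~\ref{bilinear} and L\"uroth's theorem,
\[
G_1(X,X^{Q_1})=\bigl(\alpha(X)\ominus\beta(X)^{Q_1}\bigr)\circ\gamma(X)
\]
for some separable $\alpha,\beta,\gamma\in\F_q(X)$ with $\F_q(\alpha,\beta)=\F_q(X)$. With
$m:=\deg(\phi)\deg(\gamma)$ we have
\[
\deg_X(G)=mp^e\deg(\alpha),\qquad\deg_Y(G)=mp^f\deg(\beta).
\]
Apply Proposition~\ref{group} with $Q_1$ in place of $Q$, and absorb the degree-one functions in $\phi$ and
$\gamma$. Next use $\gamma\circ X^{p^e}=X^{p^e}\circ\gamma^{[-e]}$ to absorb $X^{p^e}$ in the middle factor. In the
second form we also use that $\rho^{[-e]}=\rho\circ\mu$ for some degree-one $\mu\in\F_q(X)$. The exponent $i+jQ_1$
becomes $ip^e+jp^fQ$, and the additive polynomial becomes $L_0(X^{p^e})+L_1(X^{p^fQ})$. So the degree conditions
in Definition~\ref{standard} hold. The remaining conditions there say that the middle factor is bijective.
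\end{proof}

\begin{rmk}\label{shape}
A standard function of type $(D,D)$ can be written as $G'(X,X^Q)$, where $G'$ has degree at most $D$ in each
variable and
\begin{equation}\label{split}
G'=\phi\bigl(\alpha(X)\beta(Y)\bigr)\quad\text{or}\quad G'=\phi\bigl(\alpha(X)+\beta(Y)\bigr)
\end{equation}
for some $\phi,\alpha,\beta\in\K(X)$. If $Q>2D$ then a function of degree at most $D$ in each variable is
determined by its restriction to $Y=X^Q$. Thus if $G(X,X^Q)$ is standard then $G$ itself has the form \eqref{split}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{poly}]
By \cite{Zlem,ZR} (see also \cite[\S2.3]{DZ}), $X^rA(X^{q-1})$ permutes $\F_{q^2}$ exactly when $\gcd(r,q-1)=1$,
$A$ has no roots in $\mu_{q+1}$, and $X^rA^{[k]}(1/X)/A(X)$ permutes $\mu_{q+1}$. In that situation the last
function agrees with $B/A$ on $\mu_{q+1}$. Put $\cA:=\sum a_{ij}X^iY^j$ and
$\cG:=X^uY^v\cA^{[k]}(1/X,1/Y)/\cA(X,Y)$, so that $B/A=\cG(X,X^Q)$. Since $\cG^{[k]}=1/\cG(1/X,1/Y)$ and
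$\rho^{[k]}=1/\rho$, the function
\begin{equation}\label{transfer}
G:=\rho^{-1}\bigl(\cG(\rho(X),\rho^{[\ell]}(Y))\bigr)
\end{equation}
lies in $\F_q(X,Y)$. Its degrees are at most $u$ and $v$, and $G(X,X^Q)=\rho^{-1}\circ(B/A)\circ\rho$. Now apply
Theorem~\ref{main}.
\end{proof}

\section{Quadrinomials and resonant examples}

\begin{proof}[Proof of Corollary~\ref{quad}]
Put $\cA:=aXY+bY+cX+d$ and $\cB:=d^qXY+c^qY+b^qX+a^q$, and let
\[
\cG:=X^{u-w}Y^{v-w}\cdot\frac{\cB(X^w,Y^w)}{\cA(X^w,Y^w)}.
\]
Since $X^w$ permutes $\mu_{q+1}$, the criterion used in the last proof shows that $\cG(X,X^Q)$ permutes
$\mu_{q+1}$. By \eqref{transfer}, Theorem~\ref{main} and Remark~\ref{shape}, we have $\cG=\phi(W)$ where $W$ is
$\alpha(X)\beta(Y)$ or $\alpha(X)+\beta(Y)$. Each fibre of $W$ either consists of horizontal and vertical lines
or contains no such line.

The zero set $Z$ of $\cA(X^w,Y^w)$ is the curve $Y^w=\mu(X^w)$, where $\mu:=-(cX+d)/(aX+b)$ has degree one and has
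a zero or pole in $\K^*$. After removing the $p$-part of $w$, Eisenstein's criterion shows that $Z$ is
irreducible. So is the zero set $Z'$ of $\cB(X^w,Y^w)$, and $Z'\ne Z$ by hypothesis. All other zeros and poles of
$\cG$ are horizontal or vertical lines. Hence $Z$ and $Z'$ are the supports of two whole fibres of $W$.

It follows that $\cB(X^w,Y^w)/\cA(X^w,Y^w)$ is algebraic over $\K(W)$. So $X^{u-w}Y^{v-w}$ is algebraic over
$\K(W)$ as well, and hence is constant on $Z$. Then $X^{u-w}\mu(X)^{v-w}$ is constant, which forces $u=v=w$.
Since $\gcd(w,q+1)=1$, we conclude that $r\equiv Q+1\pmod{q+1}$.
\end{proof}

Finally we show that Theorem~\ref{main} fails when $q$ is $Q$, $Q^2$ or $Q^3$, however large $Q$ is.

\begin{prop}\label{sharp}
In each of the following cases $h(X):=G(X,X^Q)$ permutes\/ $\bP^1(\F_q)$, but is not standard of type $(D,D)$
for any $D$ with $2\le D<Q/2$:
\begin{enumerate}
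\item $p$ is odd, $q\in\{Q,Q^2\}$, and $G=X+(Y-X)^2$;
\item $p=2$, $q=Q^3$, and $G=(X+\epsilon Y)(Y+\epsilon^{Q+Q^2}X)$, where $\epsilon\in\F_q^*$ and
$\epsilon^{1+Q+Q^2}\ne1$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), each $x\in\F_q$ satisfies $h(x)^Q-h(x)=x^Q-x$. So $h(x)$ determines $x^Q-x$, and hence $x$. In case
(2), $h$ agrees on $\F_q$ with
\[
(X+\epsilon^QX^{Q^2})\circ X^{Q+1}\circ(X+\epsilon X^Q).
\]
The outer maps are bijective by the condition on $\epsilon$, and $\gcd(Q+1,Q^3-1)=1$.

If $h$ were standard then $G$ would have the form \eqref{split}. The generic fibre of $G$ is a smooth conic, so
$\deg(\phi)=1$. Thus the field $\K(G(x,Y))$ would be the same for almost all $x\in\K$. But it is the fixed field
of $Y\mapsto2x-Y$ in case (1), and of $Y\mapsto Y+(1+\epsilon^{1+Q+Q^2})x/\epsilon$ in case (2).
\end{proof}

\begin{rmk}
For permutations $G(X,X^Q)$ of $\F_{Q^3}$ in odd characteristic, see \cite{KT}. The case $q=Q^4$ of
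Theorem~\ref{main} remains open, and it needs a different method because Theorem~\ref{points} is false there.
Indeed, the correspondence $xx'+yy'=1$ is nondegenerate. Its twisted points are the affine points of the Hermitian
curve $x^{Q+1}+y^{Q+1}=1$, and over $\F_{Q^4}$ there are only $Q^3-Q$ of these.
\end{rmk}

\end{document}
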